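\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMME}[THM]{Lemma}
\theoremstyle{remark}
\newtheorem{REM}[THM]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\I}{\mathbf 1}
\newcommand{\A}[1]{{\bf (#1)}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\vs}{\varsigma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title[Kolmogorov chains at the critical regularity]{Martingale problems for degenerate Kolmogorov chains at the critical regularity}
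\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a chain of differential equations forced by a Brownian noise through its first component. The drift is only Lipschitz in the variables that transmit the noise, and has the critical H\"older exponents in the other ones. We prove that the martingale problem is well posed for a continuous diffusion coefficient if the critical modulus is square Dini, and for a H\"older diffusion coefficient if this modulus is small. Uniqueness in law fails for a large modulus. We also prove a Krylov estimate for a merely measurable diffusion coefficient.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}

We study the weak solutions of
\begin{equation}\label{SYST}
\begin{aligned}
dX^1_t&=F_1(t,X^1_t,\dots,X^n_t)\,dt+\sigma(t,X^1_t,\dots,X^n_t)\,dW_t,\\
dX^i_t&=F_i(t,X^{i-1}_t,\dots,X^n_t)\,dt,\qquad 2\le i\le n,
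\end{aligned}
\end{equation}
where $n\ge2$, and the Brownian motion $W$ and the components $X^i$ take values in $\R^d$. Langevin dynamics and chains of oscillators forced at one end have this form. When the Jacobians $D_{x_{i-1}}F_i$ are non-degenerate (weak H\"ormander condition), the noise reaches every component, and $X^i$ fluctuates by $t^{i-1/2}$ in time $t$.

For a non-degenerate equation, the continuity of $a=\sigma\sigma^*$ gives uniqueness in law \cite{SV}. Building on \cite{DM,Men11}, Menozzi \cite{Men18} extended this to \eqref{SYST} for a Lipschitz drift whose Jacobians $D_{x_{i-1}}F_i$ are H\"older continuous. He also obtained a Krylov estimate, with a constant that grows with the starting point. For degenerate components with a linear drift, we refer to \cite{BCLP,Pri,Zha,DY,BB}.

Chaudru de Raynal and Menozzi \cite{CM}, following \cite{Cha} for $n=2$, went below the Lipschitz class. They proved uniqueness when, for $j\ge i\ge2$, $F_i$ is H\"older continuous in $x_j$ with an exponent strictly larger than
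\begin{equation}\label{THR}
\frac{2i-3}{2j-1},
\end{equation}
and gave counterexamples strictly below these thresholds. Both $a$ and the Jacobians are H\"older continuous in their theorem. The papers \cite{Men18,CM} leave four questions open.
\begin{enumerate}
\item Can $a$ be merely continuous when the drift is only H\"older?
\item Can the H\"older continuity of the Jacobians be relaxed?
\item What happens at the thresholds \eqref{THR}?
\item Does a Krylov estimate hold when $a$ is only measurable and elliptic?
\end{enumerate}
The last one was recently solved in the kinetic case $n=2$, $F_2=x_1$, by Hao and Zhang \cite{HZ} and in the note \cite{LMM}, which presents a proof found by the AI system Astra.

We answer the first, second and fourth questions positively, with no continuity at all on the Jacobians. For the third one, the natural conjecture is that the theorem of \cite{CM} holds with the thresholds included. We prove it when the critical H\"older norms are small at small scales, and we disprove it in general.

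The Gaussian proxies of \cite{DM,Men18,CM} come from a linearization of the drift, which is useless when the Jacobians are discontinuous. Our proxies keep the nonlinear dependence on $x_{i-1}$. At each dyadic scale we mollify the drift at that scale; mollified flows were used for related purposes in \cite{CMPZ}. We estimate the resulting kernels through a coupling by change of measure \cite{ATW,GW}, driven by a backstepping feedback \cite{KKK} that does not need to know the Jacobians. The Calder\'on--Zygmund estimates then follow from almost orthogonality, in the manner of \cite{DR}.

For the Krylov estimate we borrow the main idea of \cite{HZ,LMM}: the averages of $a$ against the smoothed law of the process have a bounded total energy over all scales, and this energy controls the entropy. Those proofs rely on exact commutation relations between a Gaussian smoothing and the linear transport. We use instead a contraction inequality for flatness coefficients, which resemble the $\alpha$-numbers of \cite{Tol}.

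The counterexample carries one bit from infinitely small scales up to scale one, correcting errors by a majority rule as in \cite{vN}. Different multiscale constructions give non-uniqueness in law for measurable elliptic coefficients \cite{Nad} and pathwise non-uniqueness for additive noise \cite{HR}.

Section \ref{S2} contains the assumptions and results. Section \ref{S3} introduces the proxies and explains how uniqueness follows from Calder\'on--Zygmund estimates, which are proved in Section \ref{S4}. Section \ref{S5} deals with measurable diffusion coefficients, and Section \ref{S6} with localization. The counterexample is in Section \ref{S7}. The kernel estimates are proved in Section \ref{S8}.

\section{Assumptions and Main Results}\label{S2}

\subsection{Notations and Assumptions}

For $x=(x_1,\dots,x_n)\in\R^{nd}$ and $r>0$, set
\[
\delta_rx=(r^{2i-1}x_i)_{1\le i\le n},\qquad \|x\|=\max_i|x_i|^{1/(2i-1)},\qquad Q=n^2d .
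\]
The gauge $\|\cdot\|$ satisfies the triangle inequality, $\|\delta_rx\|=r\|x\|$, and $\det\delta_r=r^Q$. We write $D_i=D_{x_i}$, and $\nabla$ for the full spatial gradient. We denote by $[f]_\gamma$ the $\gamma$-H\"older seminorm in space for $\|\cdot\|$, uniformly in time, and set $\|f\|_{C^\gamma}=\sup|f|+[f]_\gamma$. With $B=(I_d,0,\dots,0)^*$, the system reads $dX=F\,dt+B\sigma\,dW$. Its generator is
\[
L_t=\langle F(t,x),\nabla\rangle+\tfrac12\tr\big(a(t,x)D_1^2\big).
\]
All coefficients are Borel measurable. We say that \A{A} holds when the next three conditions do.
\begin{trivlist}
\item[\A{UE}] $\Lambda^{-1}I_d\le a\le\Lambda I_d$ for some $\Lambda\ge1$.
\item[\A{ND}] For $i\ge2$, $F_i$ is Lipschitz in $x_{i-1}$. There is a compact convex set $\cE_i\subset GL_d(\R)$ such that $D_{i-1}F_i\in\cE_i$ for all $(t,x_i,\dots,x_n)$ and almost every $x_{i-1}$.
\item[\A{S}] $|F(t,0)|\le K$ and $|F_1(t,x)-F_1(t,y)|\le K(1+|x-y|)$. There is a nondecreasing $\omega:(0,1]\to(0,\infty)$ such that, for $i\ge2$ and $r\le1$,
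\begin{equation}\label{MOD}
|F_i(t,x)-F_i(t,y)|\le\omega(r)\,r^{2i-3}\quad\text{if }x_{i-1}=y_{i-1}\text{ and }\|x-y\|\le r .
\end{equation}
\end{trivlist}
Condition \eqref{MOD} with a constant $\omega$ is H\"older continuity with exactly the exponents \eqref{THR}. We will combine \A{A} with some of the following conditions.
\begin{trivlist}
\item[\A{C}] $a(t,\cdot)$ is continuous, locally uniformly in $t$.
\item[\A{H}] $[a]_\gamma<\infty$ for some $\gamma\in(0,1]$.
\item[\A{D}] $\int_0^1\omega(r)^2\,\frac{dr}r<\infty$.
\end{trivlist}

\subsection{Main Results}

\begin{THM}\label{MAIN}
Assume \A{A}. The martingale problem for $(L_t)_{t\ge0}$ is well posed from every $(s,x)$ in each of the following cases.
\begin{enumerate}
\item[(a)] \A{C} and \A{D} hold.
\item[(b)] \A{H} holds and $\omega(0+)<\eps_0$, where $\eps_0>0$ depends only on $n,d,\Lambda,(\cE_i)$ and $\gamma$.
\end{enumerate}
In case {\rm(a)}, $X_t$ has a density for almost every $t>s$. If moreover $a$ is uniformly continuous in space, uniformly in $t\le T$, then for every $p>(n^2d+2)/2$,
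\begin{equation}\label{KRY}
\E\int_s^T|f(t,X_t)|\,dt\le C\|f\|_{L^p([s,T]\times\R^{nd})},
\end{equation}
with $C$ independent of $(s,x)$.
\end{THM}

\begin{THM}\label{MEAS}
Assume \A{ND}, \A{S} and \A{D}. There is $p_0<\infty$, depending only on $n,d,\Lambda,(\cE_i)$, with the following property. Let $X_s=x$ and
\begin{equation}\label{ITO}
dX_t=F(t,X_t)\,dt+B\sigma_t\,dW_t,\qquad \Lambda^{-1}I_d\le a_t:=\sigma_t\sigma_t^*\le\Lambda I_d,
\end{equation}
where $\sigma$ is any progressively measurable process. Then \eqref{KRY} holds for $p=p_0$, with $C=C(n,d,\Lambda,(\cE_i),K,\omega,T)$.
\end{THM}

\begin{THM}\label{CEX}
There is a bounded measurable $b:\R^+\times\R^2\to\R^2$ with $|b(t,y)-b(t,y')|\le C|y-y'|^{1/3}$ such that
\[
dX^1_t=dW_t,\qquad dX^2_t=\big(X^1_t+b(t,X^2_t)\big)\,dt,\qquad X_0=0,
\]
has two weak solutions with different laws.
\end{THM}

Adding linear components extends this example to all $n,d\ge2$. So the smallness in (b) cannot be removed, even when $a=I_d$.

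\begin{REM}
The Lipschitz drifts of \cite{Men18} have $\omega(r)=Cr^2$. The H\"older drifts of \cite{CM} have $\omega(r)=Cr^\eta$ for some $\eta>0$. Case (a) covers both, and also $\omega(r)=\log(e/r)^{-\beta}$ for $\beta>1/2$. Case (b) covers every $\omega$ that vanishes at $0$. Estimate \eqref{KRY} removes the factor $1+|x|$ from the bound of \cite{Men18}.

We do not know whether \A{D} is necessary in (a) or in Theorem \ref{MEAS}, and we do not optimize $p_0$. The drifts $F_1\in L^q_tL^p_x$ and the mixed norm estimates of \cite{CM} are not treated here.
\end{REM}

\section{Proxy kernels and formal derivation of uniqueness}\label{S3}

In Sections \ref{S3}--\ref{S5} we assume the following local condition. The reduction to it is done in Section \ref{S6}.
\begin{trivlist}
\item[\A{L}] \A{ND} holds, $F_1=0$, $F(\cdot,0)$ is bounded, and \eqref{MOD} holds for all $r>0$ with a nondecreasing $\omega\le1$.
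\end{trivlist}
The constants $C,c$ then depend only on $n,d,\Lambda,(\cE_i)$, and on the exponents $p,\gamma$ when these appear. We set $F(t,\cdot)=F(0,\cdot)$ for $t<0$, and $r_k=2^{-k}$, $\omega_k=\omega(r_k)$.

\emph{Rescaling by $r$} is the change of variables $(t,x)\mapsto(r^2t,\delta_rx)$. It replaces $F_i$ by $r^{3-2i}F_i(r^2t,\delta_rx)$ and preserves \A{UE} and \A{L}, with $\omega(r\,\cdot)$ in place of $\omega$.

A solution of \eqref{ITO} with a deterministic starting point is called \emph{admissible}. This is a property of the law of $X$. We may therefore work on the canonical space, where admissibility is preserved by conditioning at a stopping time and shifting time.

\subsection{Comparison of paths}

Let $I$ be an interval. A continuous $\xi:I\to\R^{nd}$ is a \emph{$\rho$-path} if $\osc_I\xi^1\le\rho$ and, for $i\ge2$, $\xi^i$ is absolutely continuous with $|\dot\xi^i_t-F_i(t,\xi_t)|\le\rho^{2i-3}$.

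\begin{LEMME}\label{PATH}
If $|I|\le\rho^2$ and $\xi,\bar\xi$ are $\rho$-paths, then
\[
\sup_I\|\xi-\bar\xi\|\le C\big(\rho+\inf_I\|\xi-\bar\xi\|\big).
\]
\end{LEMME}

\begin{proof}
By \A{L}, $|F_i(t,x)-F_i(t,y)|\le C\|x-y\|^{2i-3}$. Fix $s\in I$ and put $R=A(\rho+\|\xi_s-\bar\xi_s\|)$ with $A>1$. Move from $s$ in either direction. As long as $\|\xi-\bar\xi\|\le R$, we have $|\xi^1-\bar\xi^1|\le3R/A$ and $|\xi^i-\bar\xi^i|\le CA^{-2}R^{2i-1}$ for $i\ge2$. For $A$ large, the value $R$ is thus never reached.
\end{proof}

An admissible process is a $(\rho+\osc_IX^1)$-path. If $|I|\le\rho^2$, all the moments of $\rho^{-1}\osc_IX^1$ are bounded, conditionally on the past of $I$.

\subsection{The proxies}

Let $\cG$ be the class of drifts $G$ with the structure of \eqref{SYST} and $G_1=0$ that are smooth in space, with $G(\cdot,0)$ and all spatial derivatives bounded, and satisfy
\begin{equation}\label{CLASS}
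D_{i-1}G_i\in\cE_i,\qquad |D_jG_i|\le C_0\ \ (j\ge i),\qquad|\nabla\dv G|\le C_0 .
\end{equation}
This class is stable under rescaling by $r\le1$. Our estimates use only the bounds \eqref{CLASS}.

For $k\ge0$, define $F^k$ by mollifying each $F_i$ in $(x_i,\dots,x_n)$ at scale $r_k$ for $\|\cdot\|$, and in $x_{i-1}$ at the Euclidean scale $\omega_kr_k^{2i-3}$. Rescale by $r_k$. By \eqref{MOD} and the convexity of $\cE_i$, both $F^k$ and $F^{k+1}$ then belong to $\cG$ for a fixed $C_0$. Each of them, called $G$, satisfies
\begin{equation}\label{APPROX}
|F-G|+|\dv G|\le C\omega_k .
\end{equation}
In the original variables, the integral curves of $F^k$ are $Cr_k$-paths.

Let $\vs(t)$ be a measurable function of time satisfying \A{UE}. For $G\in\cG$, let $\theta_{t,s}$ be the flow of $G$, and $P_{s,t}$ the transition operators of $dX=G\,dt+B\vs^{1/2}dW$. The next result is proved in Section \ref{S8}.

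\begin{PROP}\label{KERNEL}
Let $1/4\le t-s\le2$ and $g(x,y)=\exp(-c\|\theta_{t,s}(x)-y\|)$. Then $P_{s,t}$ has a density $p=p(s,x;t,y)$. Each $q\in\{p,\nabla_xp,D_{x_1}^2p\}$ satisfies
\begin{equation}\label{KEST}
\begin{gathered}
|q(x,y)|\le Cg(x,y),\\
|q(x,y)-q(x',y)|\le C(\|x-x'\|\wedge1)^{1/4}\big(g(x,y)+g(x',y)\big),\\
|q(x,y)-q(x,y')|\le C(\|y-y'\|\wedge1)^{1/4}\big(g(x,y)+g(x,y')\big).
\end{gathered}
\end{equation}
If $G'\in\cG$ and $|G-G'|+|\dv(G-G')|\le\eps\le C$, then $q=\eps^{-1}(p-p')$ satisfies \eqref{KEST} as well, where $p'$ is the density associated with $(G',\vs)$.
\end{PROP}

\subsection{The parametrix}

Let $P^k,p^k,\theta^k$ be associated with $(F^k,\vs)$. Take a smooth nonincreasing $\psi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set $\psi_k(\tau)=\psi(\tau/r_k^2)$ and $\chi_k=\psi_k-\psi_{k+1}$. For $f$ defined on $S=[0,1]\times\R^{nd}$, put
\begin{align*}
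U_kf(s,\cdot)&=\int_s^1\chi_k(t-s)P^k_{s,t}f(t)\,dt,\qquad H_kf=D_1^2U_kf,\\
R_kf(s,\cdot)&=\langle F-F^k,\nabla U_kf\rangle+\int_s^1\psi_{k+1}'(t-s)\big(P^k_{s,t}-P^{k+1}_{s,t}\big)f(t)\,dt .
\end{align*}
Let $U,H,R$ be the sums of these operators over $k\ge0$. Proposition \ref{KERNEL} and H\"older's inequality give, for $p>(Q+2)/2$,
\begin{equation}\label{POINT}
\sup_S|Uf|\le C\sum_kr_k^{2-(Q+2)/p}\|f\|_{L^p}\le C\|f\|_{L^p}.
\end{equation}

\begin{THM}\label{CZ}
Assume \A{L}.
\begin{enumerate}
\item[(i)] For $0<\gamma<1/4$ and $f\in C^\gamma$, the series $Hf$ and $Rf$ converge uniformly, and
\[
\|Hf\|_{C^\gamma}\le C\|f\|_{C^\gamma},\qquad\|Rf\|_{C^\gamma}\le C\omega_0^{1/2}\|f\|_{C^\gamma}.
\]
\item[(ii)] For $1<p<\infty$ and $f\in C_0^\infty$,
\[
\|Hf\|_{L^p}\le C\|f\|_{L^p},\qquad\|Rf\|_{L^p}\le C\Big(\sum_{k\ge0}\omega_k^2\Big)^{1/2}\|f\|_{L^p}.
\]
\end{enumerate}
\end{THM}

This is proved in Section \ref{S4}. We first show how it is used. Let $X$ be admissible with $X_0=x$ and $a_t=a(t,X_t)$. Set
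\[
\mu(f)=\E\int_0^1f(t,X_t)\,dt,\qquad\cR f=\tfrac12\tr\big((a-\vs)Hf\big)+Rf .
\]

\begin{PROP}\label{IDENT}
For $0<\gamma<1/4$ and $f\in C^\gamma$, we have $\mu(f-\cR f)=Uf(0,x)$.
\end{PROP}

\begin{proof}
Suppose first that $f$ is smooth in space with bounded derivatives. We use the backward equation for $P^k$ and sum the terms $\chi_k'$ by parts. Since $\psi_0'=0$ on $[0,1]$, this gives
\[
(\partial_s+L_s)\sum_{k<m}U_kf=-I_mf+\sum_{k<m}\Big(\tfrac12\tr\big((a-\vs)H_kf\big)+R_kf\Big),
\]
where $I_mf(s,\cdot)=-\int_s^1\psi_m'(t-s)P^m_{s,t}f(t)\,dt$. By It\^o's formula, $\mu$ applied to the right-hand side equals $-\sum_{k<m}U_kf(0,x)$. For fixed $m$, the operators involved are bounded for the supremum norm. So this equality extends to $f\in C^\gamma$ by mollification.

For $r_m^2\le t-s\le2r_m^2$, Lemma \ref{PATH} and Proposition \ref{KERNEL} give
\[
\E\big|P^m_{s,t}f(t)(X_s)-f(t,X_t)\big|\le Cr_m^\gamma[f]_\gamma .
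\]
Hence $\mu(I_mf)\to\mu(f)$ as $m\to\infty$. The sums converge by Theorem \ref{CZ}(i).
\end{proof}

Thus $\mu$ is determined as soon as $I-\cR$ is invertible on a space on which $\mu$ is continuous. In case (b) this space is a H\"older space. In case (a) it is $L^p$, and the continuity of $\mu$ comes from Section \ref{S5}.

\section{Derivation of the Calder\'on--Zygmund estimates}\label{S4}

\subsection{Tubes and maximal function}

By Carath\'eodory's theorem, $F$ has an integral curve through every point, possibly not unique. For such a curve $\xi$, define the tube
\[
\cT(\xi,s,\rho)=\{(t,y):\ |t-s|<\rho^2,\ \|y-\xi_t\|<\rho\},
\]
which has measure $c\rho^{Q+2}$. By Lemma \ref{PATH}, any tube of radius at most $\rho$ that meets it is contained in $\cT(\xi,s,C\rho)$. Let $\cM f(s,x)$ be the supremum of the averages of $|f|$ over the tubes containing $(s,x)$. The Vitali covering argument shows that $\cM$ is of weak type $(1,1)$, hence bounded on $L^p$ for $p>1$.

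We use the same letter for a kernel and its integral operator. Set
\[
\Gamma_k(s,x,t,y)=r_k^{-Q-2}\,\I_{0<t-s\le2r_k^2}\exp\big(-c\|\theta^k_{t,s}(x)-y\|/r_k\big),
\]
where $c$ may decrease from line to line. By Lemma \ref{PATH}, we may replace $\theta^k_{t,s}(x)-y$ by $x-\theta^k_{s,t}(y)$ up to constants. Splitting into the regions where this distance is about $2^jr_k$, we get
\begin{equation}\label{DOM}
\Gamma_k|f|+\Gamma_k^*|f|\le C\cM f .
\end{equation}

\subsection{Singular kernels}

We say that $K(s,x,t,y)$ is a \emph{$k$-kernel of size $A$} if $\int K\,dy=0$, $|K|\le A\Gamma_k$, and
\begin{equation}\label{REG}
|K(\cdot,y)-K(\cdot,y')|\le A\big(\|y-y'\|/r_k\big)^{1/4}\big(\Gamma_k(\cdot,y)+\Gamma_k(\cdot,y')\big).
\end{equation}
Proposition \ref{KERNEL}, the bound \eqref{APPROX} and the identity $P^k1=1$ give two facts.
\begin{itemize}
\item $H_k$ is a $k$-kernel of size $C$. It has the same properties with $x$ and $y$ exchanged, since $\int D_{x_1}^2p^k\,dx=0$.
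\item $R_k$ is a $k$-kernel of size $C\omega_k$. It satisfies the analogue of \eqref{REG} in $x$ with $A=C\omega_k^{1/2}$. Indeed, after rescaling, $F-F^k$ is bounded by $C\omega_k$ and has $[F-F^k]_1\le C$.
\end{itemize}

\subsection{Proof of Theorem \ref{CZ}}

(i) Let $K_k$ be $H_k$ or $\omega_0^{-1/2}R_k$. We may subtract $f(t,\theta^k_{t,s}(x))$ from $f(t,y)$ under the integral. This gives $|K_kf|\le Cr_k^\gamma[f]_\gamma$ and, for $\|x-x'\|\le r_k$,
\[
|K_kf(s,x)-K_kf(s,x')|\le Cr_k^\gamma\big(\|x-x'\|/r_k\big)^{1/4}[f]_\gamma .
\]
Sum the first bound over $r_k<\|x-x'\|$ and the second one over the other $k$.

(ii) For $j\in\Z$, let $\Delta_j$ be the spatial convolution with $r_j^{-Q}\varphi(\delta_{r_j}^{-1}\cdot)$. Here $\hat\varphi$ is smooth, real, even, compactly supported away from $0$, and such that $\sum_j\Delta_j^2=I$. The anisotropic Littlewood--Paley inequality \cite{Ste} gives $\|(\Delta_jf)_j\|_{L^p(\ell^2)}\le C\|f\|_{L^p}$, and likewise for $\Delta_j^2$. Let $\Phi_j$ be the spatial convolution with $r_j^{-Q}(1+\|x\|/r_j)^{-Q-1}$.

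If $K$ is a $k$-kernel of size $1$, then
\begin{equation}\label{ORTH}
|K\Delta_jh|\le C2^{-|j-k|/4}\,\Gamma_k\big(|h|+\Phi_j|h|\big).
\end{equation}
For $j\ge k$, move $\Delta_j$ onto the kernel and use $\int\varphi=0$ and \eqref{REG}. For $j<k$, use $\int K\,dy=0$ and the bound
\[
|\Delta_jh(t,y)-\Delta_jh(t,y')|\le C\frac{\|y-y'\|}{r_j}\Big(1+\frac{\|y-y'\|}{r_j}\Big)^{Q+1}\Phi_j|h|(t,y)
\]
with $y'=\theta^k_{t,s}(x)$.

Fix $l\in\Z$, and let $A_k=\Gamma_k(I+\Phi_{k+l})$. By \eqref{DOM} and the spatial maximal theorem, $\sup_kA_k|h|$ and $\sup_kA_k^*|h|$ are bounded on every $L^q$, $1<q<\infty$, uniformly in $l$. So the positive operator $(h_k)\mapsto(A_kh_k)$ is bounded on $L^p(\ell^\infty)$, on $L^p(\ell^1)$ by duality, and on $L^p(\ell^2)$ by interpolation. For $k$-kernels $K_k$ of size $1$, \eqref{ORTH} now yields
\begin{equation}\label{SQ}
\big\|(K_k\Delta_{k+l}^2f)_k\big\|_{L^p(\ell^2)}\le C2^{-|l|/4}\|f\|_{L^p}.
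\end{equation}

It suffices to bound finite sums over $k$. Write $\sum_kR_kf=\sum_l\sum_k\omega_k\,(\omega_k^{-1}R_k)\Delta_{k+l}^2f$. The Cauchy--Schwarz inequality in $k$ and \eqref{SQ} give the bound for $R$. For $H$, write
\[
\sum_k\langle H_kf,h\rangle=\sum_{l,l'}\sum_k\langle H_k\Delta_{k+l}^2f,\Delta_{k+l'}^2h\rangle .
\]
By \eqref{SQ}, the inner sum is at most $C2^{-|l|/4}\|f\|_{L^p}\|h\|_{L^{p'}}$. The same argument applied to $H_k^*$ gives this bound with $l'$ in place of $l$. The minimum of the two bounds is summable in $(l,l')$.\qed

\section{Density estimates for a measurable diffusion coefficient}\label{S5}

We prove the local form of Theorem \ref{MEAS}.

\begin{PROP}\label{LOCKRY}
Assume \A{L} and $\sum_{k\ge0}\omega_k^2\le1$. There is $p_1<\infty$, depending only on $n,d,\Lambda,(\cE_i)$, such that every admissible process started at time $0$ satisfies $\E\int_0^1|f(t,X_t)|\,dt\le C\|f\|_{L^{p_1}}$.
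\end{PROP}

\subsection{Smoothing the law}

For a function $\phi$ on $\R^{nd}$, write $\phi_k=r_k^{-Q}\phi(\delta_{r_k}^{-1}\cdot)$. Let $\nu=Q+6n$. Take a smooth even probability density $v\asymp(1+\|x\|)^{-\nu}$ with $|\nabla v|+|\nabla^2v|\le Cv$. For $k\ge0$ and $0\le\gamma\le1$,
\begin{equation}\label{CONV}
\int(\|x\|\wedge1)^\gamma v_k(x)v(y-x)\,dx\le Cr_k^\gamma v(y).
\end{equation}
Indeed, $v(y-x)\le Cv(y)$ if $\|x\|\le(1+\|y\|)/2$, and $v_k(x)\le Cr_kv(y)$ otherwise. Since $|v(y-x)-v(y)|\le C(\|x\|\wedge1)(v(y)+v(y-x))$, it follows that $v*v_k\le(1+Cr_k)v$. Hence $v_0*\dots*v_j\le Cv$ for all $j$.

Let $\zeta_j$ have density $v_j$, these variables being independent of each other and of the process. Put $Z_k=\sum_{j\ge k}\zeta_j$. The density $w$ of $Z_0$ satisfies $w\asymp v$ and $|\nabla w|+|\nabla^2w|\le Cw$, and $Z_k$ has density $w_k$. Define
\[
m_k(t,z)=\E\,w_k(X_t-z),\qquad\vs_k(t,z)=\E[a_t\mid X_t+Z_k=z].
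\]
Thus $m_k(t,\cdot)$ is the density of $X_t+Z_k$. At scale $r_k$ near $z$, we measure how far the law is from being uniform, and how far $a_t$ is from being constant, by
\begin{align*}
\alpha_k(t,z)&=\sup\Big\{\Big|\E\,\phi_k(X_t-z)-m_k(t,z)\textstyle\int\phi\Big|:\ \phi\in C^1,\ |\phi|+|\nabla\phi|\le w\Big\},\\
\beta_k(t,z)&=\sup\Big\{\big|\E\big[(a_t-\vs_k(t,z))\phi_k(X_t-z)\big]\big|:\ \|\phi/w\|_{C^{1/4}}\le1\Big\}.
\end{align*}
Set $\mathcal A_k=\int_S\alpha_k^2/m_k$ and $\mathcal B_k=\int_S\beta_k^2/m_k$. Since $\alpha_k\le2m_k$, we have $\int(\alpha_k^2/m_k)\,dz\le4$ for every $t$.

\begin{LEMME}\label{ENERGY}
$\sum_{k\ge0}\mathcal B_k\le C$.
\end{LEMME}

\begin{proof}
Fix $t$ and let $Y_j=X_t+Z_j$. Since $Y_j=Y_{j+1}+\zeta_j$, the sequence
\[
N_j=\E[a_t\mid Y_0,\dots,Y_j]=\vs_j(t,Y_j)
\]
is a bounded martingale. Its increments $d_j=N_{j+1}-N_j$ satisfy $\sum_j\E|d_j|^2\le C$. Moreover $X_t=\lim_jY_j$.

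Take $\phi=hw$ with $\|h\|_{C^{1/4}}\le1$. By orthogonality,
\begin{align*}
\frac{\E[(a_t-\vs_0(t,z))\phi(X_t-z)]}{m_0(t,z)}&=\E\big[(a_t-N_0)h(X_t-Y_0)\mid Y_0=z\big]\\
&=\sum_{j\ge0}\E\big[d_j\big(h(X_t-Y_0)-h(Y_j-Y_0)\big)\mid Y_0=z\big].
\end{align*}
The difference of the two values of $h$ is at most $2(\|Z_j\|\wedge1)^{1/4}$. By \eqref{CONV},
\[
\E\big[(\|Z_j\|\wedge1)^{1/2}\mid X_t,Z_0\big]\le Cr_j^{1/2}.
\]
Two applications of the Cauchy--Schwarz inequality give $\int(\beta_0^2/m_0)\,dz\le C\sum_jr_j^{1/4}\E|d_j|^2$. After rescaling, the same argument gives
\[
\int\frac{\beta_k^2}{m_k}\,dz\le C\sum_{j\ge k}r_{j-k}^{1/4}\,\E|d_j|^2 .
\]
Sum over $k$ and integrate in $t$.
\end{proof}

\subsection{Contraction across scales}

\begin{LEMME}\label{CONTR}
There is an integer $l$, depending only on $n,d,\Lambda,(\cE_i)$, such that for all $k\ge0$,
\[
\mathcal A_{k+l}\le\tfrac12\mathcal A_k+C(\mathcal B_k+\omega_k^2+r_k^2).
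\]
\end{LEMME}

\begin{proof}
Constants that depend on $l$ are denoted by $C_l$. Rescale by $r_k$, so that the indices $k,k+l$ of $m,\alpha,\beta,\vs$ become $0,l$. The rescaled times $t\le1$ contribute at most $4r_k^2$ to $\mathcal A_{k+l}$.

Fix $t\ge1$ and $z$, and let $s=t-1$. Let $G$ be the rescaled $F^k$ and $z_\tau=\theta_{\tau,t}(z)$. We use the proxy with drift $G$ and diffusion matrix $\vs(\tau)=\vs_0(\tau,z_\tau)$. Write $m=m_0(s,z_s)$ and $\alpha=\alpha_0(s,z_s)$. For $\tau\in[s,t]$, Lemma \ref{PATH} gives $w(\theta_{t,\tau}(x)-z)\asymp w(x-z_\tau)$, and also
\[
w(X_\tau-z_\tau)\le C\big(1+\osc_{[s,t]}X^1\big)^\nu w(X_s-z_s).
\]
Conditioning at time $s$, we obtain
\begin{equation}\label{MASS}
m_0(\tau,z_\tau)\le Cm .
\end{equation}

\emph{Step 1: replacing the process by the proxy.} Let $|\phi|+|\nabla\phi|\le w$. By mollification, we may assume that $\phi$ is smooth with bounded derivatives. Set $\varphi=\phi_l(\cdot-z)$ and $u(\tau,\cdot)=P_{\tau,t}\varphi$. We have $|\varphi|+|\nabla\varphi|\le C_lw(\cdot-z)$, and we claim that
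\begin{equation}\label{UBD}
|\nabla u(\tau,x)|\le C_lw(x-z_\tau),\qquad\Big\|\frac{D_1^2u(\tau,\cdot)}{w(\cdot-z_\tau)}\Big\|_{C^{1/4}}\le\frac{C_l}{(t-\tau)^{5/8}}.
\end{equation}
The stochastic flow of the proxy has a bounded derivative, so the first bound follows as \eqref{MASS} did. For the second one, apply Proposition \ref{KERNEL} rescaled by $\rho=(t-\tau)^{1/2}$. We may subtract $\varphi(y')$ from $\varphi(y)$, with $y'=\theta_{t,\tau}(x)$, and
\[
|\varphi(y)-\varphi(y')|\le C_l\|y-y'\|(1+\|y-y'\|)^\nu w(x-z_\tau).
\]
This bounds $D_1^2u(\tau,x)$ by $C_l\rho^{-1}w(x-z_\tau)$. For $\|x-x'\|\le\rho$, it bounds the increment of $D_1^2u$ by the same quantity times $(\|x-x'\|/\rho)^{1/4}$. This proves \eqref{UBD}.

It\^o's formula, with \eqref{APPROX}, \eqref{MASS} and \eqref{UBD}, gives
\begin{equation}\label{ERR}
|\E\varphi(X_t)-\E u(s,X_s)|\le C_lD,\qquad D:=\omega_km+\int_s^t\frac{\beta_0(\tau,z_\tau)}{(t-\tau)^{5/8}}\,d\tau .
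\end{equation}

\emph{Step 2: the proxy flattens the law.} Write $u(s,x)=\pi(x)\int\phi+e(x)$, where
\[
\pi(x)=p(s,x;t,z),\qquad e(x)=\int\big(p(s,x;t,y)-p(s,x;t,z)\big)\varphi(y)\,dy .
\]
By \eqref{KEST} and \eqref{CONV},
\[
|\pi|+|\nabla\pi|\le Cw(\cdot-z_s),\qquad|e|+|\nabla e|\le Cr_l^{1/4}w(\cdot-z_s).
\]
Since $|\dv G|\le C\omega_k$, we have $\int p(s,x;t,y)\,dx=1+O(\omega_k)$ for every $y$; see \eqref{ADJ}. So $\int\pi=1+O(\omega_k)$ and $\int e=O(\omega_k)$. Let $\kappa=\E\pi(X_s)$. The definition of $\alpha$ and \eqref{ERR} give
\[
|\kappa-m|\le C(\alpha+\omega_km),\qquad\Big|\E\varphi(X_t)-\kappa\textstyle\int\phi\Big|\le Cr_l^{1/4}\alpha+C_lD .
\]
The last bound applies in particular to $\phi=w/C$. Hence $m'=m_l(t,z)$ and $\alpha'=\alpha_l(t,z)$ satisfy
\begin{equation}\label{STEP}
\alpha'\le Cr_l^{1/4}\alpha+C_lD,\qquad|m'-m|\le C\alpha+C_lD .
\end{equation}

\emph{Step 3: integration.} If $m'\ge m/2$, then $\alpha'^2/m'\le2\alpha'^2/m$. Otherwise $m\le C\alpha+C_lD$, and $\alpha'^2/m'\le2\alpha'\le\alpha'(C\alpha+C_lD)/m$. In both cases, \eqref{STEP} and Young's inequality give
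\[
\frac{\alpha'^2}{m'}\le Cr_l^{1/4}\frac{\alpha^2}m+C_l\frac{D^2}m .
\]
By \eqref{MASS},
\[
\frac{D^2}m\le C\omega_k^2m+C\int_s^t\frac{\beta_0^2}{m_0}(\tau,z_\tau)\,\frac{d\tau}{(t-\tau)^{5/8}} .
\]
The maps $z\mapsto z_\tau$ have Jacobian comparable to $1$. Integrate in $z$ and $t$, scale back, and choose $l$ so that $Cr_l^{1/4}\le1/2$.
\end{proof}

Applying Lemmas \ref{ENERGY} and \ref{CONTR} to the partial sums, we conclude that
\begin{equation}\label{SUMA}
\sum_{k\ge0}\mathcal A_k\le C .
\end{equation}

\subsection{Entropy bound}

\begin{LEMME}\label{LOG}
For a Borel set $E\subset S$ with $0<|E|\le1/2$,
\[
\E\int_0^1\I_E(t,X_t)\,dt\le\frac C{\log(1/|E|)} .
\]
\end{LEMME}

\begin{proof}
Write $\Ent(m)=\int m\log m$, and $\KL$ for the relative entropy. Fix $t$ and $k$, and rescale by $r_{k+1}$. Put $m=m_{k+1}(t,\cdot)$ and $m^y=m(\cdot-y)$. Testing with the derivatives of $w$ shows that $|\nabla m|\le C\alpha_{k+1}\le Cm$. Thus $|\log(m^y/m)|\le C|y|$, and
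\[
\KL(m^y|m)\le C(1+|y|)\int\big(\sqrt{m^y}-\sqrt m\big)^2\le C(1+|y|)^3\int\frac{\alpha_{k+1}^2}{m_{k+1}}\,dz .
\]
Now $m_k$ is the average of the $m^y$ over the law of the rescaled $\zeta_k$, which has a finite third moment. Averaging over $y$ in this sense,
\[
\Ent(m_{k+1})-\Ent(m_k)=\E_y\KL(m^y|m_k)\le\E_y\KL(m^y|m)\le C\int\frac{\alpha_{k+1}^2}{m_{k+1}}\,dz .
\]
Both ends are invariant under rescaling, and $m_0\le C$. So \eqref{SUMA} gives $\int_Sm_k\log m_k\le C$ for all $k$.

Let $\xi$ be an integral curve of $F$ starting from $X_0$. By Lemma \ref{PATH}, $\int_S\|z-\xi_t\|\,m_k\le C$. Apply the inequality $\int_Sfm_k\le\int_Sm_k\log m_k+\log\int_Se^f$ to
\[
f(t,z)=\log(1/|E|)\,\I_E(t,z)-\|z-\xi_t\| .
\]
We get $\int_Em_k\le C/\log(1/|E|)$. Letting $k\to\infty$ proves the lemma for open $E$. Outer regularity gives the general case.
\end{proof}

\subsection{Proof of Proposition \ref{LOCKRY}}

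We upgrade the logarithm to a power by a covering argument of Krylov--Safonov type; compare \cite{FS}. Let
\[
\Psi(\eps)=\sup\E\int_0^\infty e^{-t}\I_E(t,X_t)\,dt,
\]
where the supremum runs over the drifts allowed in the proposition, their admissible processes, and the sets with $|E|\le\eps$. This class of drifts is stable under time shifts and under rescaling by $\rho\le1$. Lemma \ref{LOG}, applied on each unit time interval, gives $\Psi(0+)=0$.

Let $\eps_1\in(0,1)$ be chosen below, and let $\eps\le c\eps_1$. By inner regularity we may take $E$ compact. Choose an open $O\supset E$ with $|O|\le2\eps$. Through each $(s,x)\in E$ choose an integral curve $\xi$. By continuity in $\rho$, there is $\rho\le1$ such that $\cT=\cT(\xi,s,\rho)$ satisfies $|O\cap\cT|=\eps_1|\cT|$. All these tubes lie in
\[
O'=\{\cM\I_O>\eps_1/2\},\qquad|O'|\le C\eps/\eps_1 .
\]
By Lemma \ref{PATH}, there is a constant $\eta\in(0,1/2)$ such that a process starting in the inner tube $\cT(\xi,s,\eta\rho)$ stays in $\cT$ for a time $\eta^2\rho^2$ with probability at least $1/2$. Cover $E$ by finitely many inner tubes.

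Let $\tau$ be the hitting time of $E$ by $(t,X_t)$. Take the first inner tube of the list that contains $(\tau,X_\tau)$, and let $\tau'$ be the next exit time from the corresponding $\cT$. Then $\tau'-\tau\le2\rho^2$. Rescaling by $\rho$, we get on $\{\tau<\infty\}$
\begin{gather*}
\E\Big[\int_\tau^{\tau'}e^{-t}\I_E(t,X_t)\,dt\,\Big|\,\mathcal F_\tau\Big]\le Ce^{-\tau}\rho^2\Psi(C\eps_1),\\
\E\Big[\int_\tau^{\tau'}e^{-t}\I_{O'}(t,X_t)\,dt\,\Big|\,\mathcal F_\tau\Big]\ge ce^{-\tau}\rho^2 .
\end{gather*}
Fix $\eps_1$ so that the first bound is at most half of the second. Repeat the construction after $\tau'$. The successive times do not accumulate, since the list is finite and the paths are continuous. Summing, we obtain $\Psi(\eps)\le\frac12\Psi(C\eps/\eps_1)$.

Hence $\Psi(\eps)\le C\eps^\vartheta$ for some $\vartheta>0$. If $\|f\|_{L^{p_1}}=1$, then $|\{|f|>\lambda\}|\le\lambda^{-p_1}$. Integrating in $\lambda$ proves the proposition for any $p_1>1/\vartheta$.\qed

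\section{Derivation of Theorems \ref{MAIN} and \ref{MEAS}}\label{S6}

\subsection{Well-posedness under the local condition}\label{S61}

Assume \A{UE} and \A{L}, and let $\mu$ be the occupation measure of a solution, as in Section \ref{S3}.

Suppose first that $\|a-\vs\|_{C^{\gamma'}}$ and $\omega_0$ are small, for some $\gamma'<1/4$. By Theorem \ref{CZ}(i), $\cR$ has norm at most $1/2$ on $C^{\gamma'}$. Proposition \ref{IDENT} gives
\begin{equation}\label{FORMULA}
\mu(f)=U(I-\cR)^{-1}f(0,x).
\end{equation}

Suppose instead that $\sup|a-\vs|$ and $\sum_k\omega_k^2$ are small. We may take $p_1>(Q+2)/2$. By Theorem \ref{CZ}(ii), $\cR$ extends to an operator of norm at most $1/2$ on $L^{p_1}$. By Proposition \ref{LOCKRY} and \eqref{POINT}, both sides of the identity in Proposition \ref{IDENT} are continuous on $L^{p_1}$. So \eqref{FORMULA} holds again.

In this second situation, fix any $p>(Q+2)/2$ and require the smallness for $L^p$ too. For $f\in L^p\cap L^{p_1}$, the Neumann series converges in both spaces. Then \eqref{POINT} gives
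\begin{equation}\label{SHARP}
|\mu(f)|\le C\|f\|_{L^p}.
\end{equation}

In both situations, \eqref{FORMULA} determines the law of $X_t$ for almost every $t$, hence for all $t\le1$ by continuity. The same holds from every starting time and point. Uniqueness on $[0,1]$ follows by conditioning, as in \cite[Theorem 6.2.3]{SV}.

\subsection{Localization}

We return to \A{A}, under which $|F(t,x)-F(t,y)|\le C(1+|x-y|)$. Fix $\rho\le1/2$. Let $\pi$ project the $j$-th block of $y\in\R^{nd}$ onto the ball of radius $\rho^{2j-1}$, for every $j$. Let $\pi_i$ do the same except on the block $i-1$, which it leaves unchanged; in particular $\pi_1=\pi$. Given a Lipschitz curve $\xi$ on $[s,s+1]$, set
\[
\tilde a(t,y)=a(t,\xi_t+\pi y),\qquad\vs(t)=a(t,\xi_t),\qquad\tilde F_i(t,y)=F_i(t,\xi_t+\pi_iy)-\dot\xi^i_t .
\]
Let $\tau$ be the first time at which $\|X-\xi\|\ge\rho$, or $s+1$ if this is smaller. Up to $\tau$, the process $X-\xi$ solves \eqref{SYST} with these coefficients. After $\tau$, we may continue it as a weak solution of the localized system.

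The drift $\tilde F_1$ is bounded, so a Girsanov transform removes it. This does not affect uniqueness. By H\"older's inequality, a Krylov estimate without $\tilde F_1$ gives one with $\tilde F_1$ for any larger exponent.

The remaining drift satisfies \A{L} for small $\rho$, with $\tilde\omega(r)=\omega(r\wedge2\rho)$, provided $\omega(0+)<1$. As $\rho\to0$:
\begin{itemize}
\item $\tilde\omega(1)\to\omega(0+)$;
\item under \A{D}, $\sum_k\tilde\omega(r_k)^2\to0$, because a summable nonincreasing sequence is $o(1/k)$;
\item under \A{C}, $\sup|\tilde a-\vs|\to0$, uniformly when $(t,\xi_t)$ stays in a compact set;
\item under \A{H}, $\|\tilde a-\vs\|_{C^{\gamma/5}}\to0$.
\end{itemize}

\subsection{Global well-posedness}

If $F_1=0$, the coefficients are continuous in space with linear growth, and a solution exists by compactness \cite[Theorem 6.1.7]{SV}. The supremum of $|X|$ on bounded time intervals has Gaussian tails. Hence Novikov's criterion holds on short intervals, and Girsanov's theorem adds $F_1$. The same argument gives existence for the localized systems.

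For uniqueness, take $\xi\equiv x$. In each of the cases (a) and (b), Section \ref{S61} shows that the localized problem is well posed. The radius $\rho$ can be chosen uniformly for $(s,x)$ in a compact set. Therefore any two solutions from $(s,x)$ agree up to $\tau$. Conditioning at $\tau$ and repeating, they agree until they leave that compact set, and hence for all times. This is the standard localization of \cite[Section 6.6]{SV}; see \cite{Pri} for unbounded coefficients.

\subsection{The Krylov estimates}

Let $\hat F_1$ be a spatial mollification of $F_1$ at scale $1$. Take for $\xi$ an integral curve of $(\hat F_1,F_2,\dots,F_n)$ through $(s,x)$. Then the bound on $\tilde F_1$ does not depend on $(s,x)$. For bounded $f\ge0$ we obtain
\begin{equation}\label{STOP}
\E\int_s^\tau f(t,X_t)\,dt\le C\|f\|_{L^p},
\end{equation}
with $\rho$ and $C$ independent of $(s,x)$. In the setting of Theorem \ref{MEAS}, this follows from Proposition \ref{LOCKRY}, with $p=p_0:=2p_1$. For uniformly continuous $a$, it follows from \eqref{SHARP} for every $p>(Q+2)/2$; here we take $a$ constant after time $T$.

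By Gronwall's lemma,
\[
\sup_{[s,s+h]}|X-\xi|\le C\Big(h+\sup_{t\le s+h}\Big|\int_s^t\sigma\,dW\Big|\Big),\qquad h\le1 .
\]
So there is $\lambda>0$, independent of the starting point, such that $\E e^{-\lambda(\tau-s)}\le1/2$. Let $V<\infty$ be the supremum of $\E\int_s^\infty e^{-\lambda(t-s)}f(t,X_t)\,dt$ over all starting points and all processes under consideration. Conditioning at $\tau$ and using \eqref{STOP}, we get $V\le C\|f\|_{L^p}+V/2$. This proves \eqref{KRY} in both theorems.

Finally, Theorem \ref{MEAS} shows that the occupation measure is absolutely continuous in case (a). Hence $X_t$ has a density for almost every $t$.\qed

\section{A counterexample at the threshold}\label{S7}

In this section $|\cdot|$ is the maximum norm on $\R^2$, and $y=(y_1,y_2)$. We study
\begin{equation}\label{ODE}
\dot y_t=u+\eps W_t+b(t,y_t),\qquad0\le t\le3,\quad u\in\R^2 .
\end{equation}
The drift will first record the unknown velocity $u$ in the position and cancel it. It then runs many small copies of itself and amplifies the sign of their total displacement.

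\subsection{The elementary drift}

Set $N=10^4$, $r=10^{-6}$ and $h=r^2=100Nr^3$. We choose three more parameters in turn.

First choose $\eps>0$ so that $\Omega_0=\{\sup_{[0,3]}\eps|W|\le h\}$ has probability at least $99/100$.

Next choose $\delta\in(0,h)$ with the following property. For $\ell\in\{1,h\}$, a Gaussian vector with any mean and covariance $\eps^2I_2/3$ has a coordinate within $\delta\ell$ of $\ell(\Z+\frac12)$ with probability at most $1/200$.

Take a smooth increasing diffeomorphism of $\R$ that commutes with integer translations and maps $[-\frac12+\delta,\frac12-\delta]$ into $[-\delta,\delta]$. The linear interpolation from the identity to this map is the flow of a smooth field $V(s,\cdot)$, $s\in[0,1]$. This field is $1$-periodic and $|V|\le1$. Choose $\kappa>0$ with $\kappa\exp(\sup|\partial_yV|)\le\delta h$.

\emph{Rounding at mesh $\ell$} means applying the field $\kappa^{-1}\ell\,V(s/\kappa,y_i/\ell)$ to each coordinate for $s\in[0,\kappa]$. Suppose that both coordinates start at distance at least $\delta\ell$ from $\ell(\Z+\frac12)$, and that an additional velocity bounded by $1$ is present. By Gronwall's lemma, the position then ends within $2\delta\ell$ of the point of $\ell\Z^2$ nearest to its start.

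Let $\Pi:\R^2\to\R^2$ be smooth and $\Z^2$-periodic, with $|\Pi|\le1$ and
\[
\Pi(y)=-z\quad\text{if }z\in h\Z^2,\ |z|\le\tfrac14,\ |y-z|\le\tfrac h4 .
\]
Let $\psi$ be smooth, odd and $1$-periodic, with $|\psi|\le1$ and $\psi=1$ on $[\frac1{200},\frac14]$. Define $g(t,y)$ by the following consecutive phases.
\begin{enumerate}
\item Take $g=0$ for a time $1$, then round at mesh $1$.
\item Take $g=0$ for a time $1$, then round at mesh $h$.
\item Take $g=\Pi$ on $N$ consecutive intervals $[t_i,t_{i+1})$ of length $3r^2$.
\item Take $g=10\kappa^{-1}\psi(y_1/h)e_2$ for a time $\kappa$. Afterwards take $g=0$.
\end{enumerate}

\subsection{The recursion}

Let $\Sigma$ exchange the two coordinates. All drifts below vanish for $t\notin[0,3)$. Put $b^0_\pm=\pm4e_2$ and
\[
b^{m+1}_\pm(t,y)=g(t,y)+\sum_{i=1}^Nr\,\Sigma\,b^m_\pm\Big(\frac{t-t_i}{r^2},\frac{\Sigma y}{r^3}\Big).
\]
These drifts are Lipschitz in $y$. By induction,
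\begin{equation}\label{BUDGET}
\int_0^3\sup_y|b^m_\pm(t,y)|\,dt\le13,
\end{equation}
since $g$ contributes at most $12$ and the sum at most $13Nr^3$.

The recursion is a contraction of ratio $r$ for the supremum norm. So $b^m_+$ and $b^m_-$ converge uniformly to the \emph{same} drift $b$. At each time, $b(t,y)=\sum_kr^kg_{k,t}(y/r^{3k})$, with functions $g_{k,t}$ that are uniformly bounded and uniformly Lipschitz. Therefore
\[
|b(t,y)-b(t,y')|\le C\sum_kr^k\min\big(1,r^{-3k}|y-y'|\big)\le C|y-y'|^{1/3}.
\]

\begin{LEMME}\label{BIT}
For all $m$, all starting points and all $|u|\le1/10$, the solution of \eqref{ODE} with drift $b^m_\pm$ satisfies $\P[\pm\langle y_3-y_0,e_2\rangle\ge3]\ge19/20$.
\end{LEMME}

\begin{proof}
On $\Omega_0$ we have $|u+\eps W|\le1$. This settles $m=0$. Assume the result for $m$, and use the drift $b^{m+1}_\pm$.

Given the past, the position after each free phase is Gaussian with covariance $\eps^2I_2/3$. So, with probability at least $98/100$, $\Omega_0$ holds and both roundings start away from the half-integer lines of their mesh. Call this event $\Omega_1$. On $\Omega_1$, phase (1) ends within $2\delta$ of some $j\in\Z^2$. The next free phase ends within $3h$ of $j+u$. Hence
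\[
|y_{t_1}-j-z|\le2\delta h\quad\text{for some }z\in h\Z^2\text{ with }|z-u|\le4h .
\]
In particular $z=-\Pi(y_{t_1})$. We use this formula to define $z$ outside $\Omega_1$ too.

Let $\tilde y$ start from $y_{t_1}$ and follow the equation of phase (3), with $\Pi$ replaced by the constant $-z$. On the $i$-th interval, $s\mapsto r^{-3}\Sigma\tilde y_{t_i+r^2s}$ solves \eqref{ODE} with drift $b^m_\pm$, a fresh Brownian motion, and the velocity
\[
u_i=r^{-1}\Sigma(u-z+\eps W_{t_i}).
\]
Call this interval \emph{bad} if $|u_i|\le1/10$ and $\pm\langle\tilde y_{t_{i+1}}-\tilde y_{t_i},e_1\rangle<3r^3$. By the induction hypothesis, this has conditional probability at most $1/20$ given the past. Chebyshev's inequality for martingale differences shows that more than $N/10$ intervals are bad with probability at most $100/N=1/100$.

We now work on $\Omega_1$ and assume that at most $N/10$ intervals are bad. This event has probability at least $97/100$. There $|u-z+\eps W_t|\le5r^2$, so every $|u_i|$ is at most $1/10$. By \eqref{BUDGET}, $\tilde y$ moves by at most $14r^3$ during each interval, hence by at most $0.14\,h$ in total. It stays in the square where $\Pi=-z$, so $\tilde y=y$ during phase (3). Moreover
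\[
\pm\langle y_{t_{N+1}}-y_{t_1},e_1\rangle\ge(0.9\cdot3-0.1\cdot14)Nr^3\ge h/100 .
\]
While the field of phase (4) acts, the first coordinate moves by at most $\kappa\le\delta h$. During that time, therefore,
\[
\pm\langle y-j-z,e_1\rangle/h\in\big[\tfrac1{200},\tfrac14\big],
\]
and this field moves the second coordinate by $\pm10$. By \eqref{BUDGET}, the rest of the drift moves it by at most $3$. The term $u+\eps W$ also moves it by at most $3$. The net displacement has the required sign and size at least $4$.
\end{proof}

\subsection{Proof of Theorem \ref{CEX}}

Take $u=0$ and $y_0=0$. The drifts $b^m_\pm$ are uniformly bounded, so the laws of $(W,y)$ are tight. They converge along subsequences to laws $\P_\pm$. Under these laws, $W$ is a Brownian motion for the filtration of $(W,y)$. Since $b^m_\pm\to b$ uniformly and $b$ is continuous in space, $y$ solves \eqref{ODE} with drift $b$.

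The events in Lemma \ref{BIT} are closed, so
\[
\P_+[\langle y_3,e_2\rangle\ge3]\ge\tfrac{19}{20},\qquad\P_-[\langle y_3,e_2\rangle\le-3]\ge\tfrac{19}{20}.
\]
The two laws thus differ. The process $X=(W,y/\eps)$ solves the system of the theorem with the drift $\eps^{-1}b(t,\eps\,\cdot)$.\qed

\section{Proofs of the technical results}\label{S8}

\subsection{A feedback that ignores the Jacobians}

Let $\mathcal J$ be the set of block matrices $M$ whose first block row vanishes and which satisfy, for $i\ge2$,
\[
M_{ij}=0\ \ (j<i-1),\qquad M_{i,i-1}\in\cE_i,\qquad|M_{ij}|\le C_0\ \ (j\ge i).
\]
It is convex and contains the Jacobian matrices of all $G\in\cG$.

\begin{LEMME}\label{FEED}
There is a continuous $\kappa:[0,1)\times\R^{nd}\to\R^d$, Lipschitz in space locally uniformly in time, with the following property. For every measurable $M:[0,1]\to\mathcal J$, the solutions of $\dot z=M_tz+B\kappa(t,z)$ satisfy
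\[
|z_t|+|\kappa(t,z_t)|\le C|z_0|,\qquad\lim_{t\to1}z_t=0 .
\]
\end{LEMME}

\begin{proof}
For a unit vector $\zeta\in\R^d$, the compact convex set $\{A^*\zeta:A\in\cE_i\}$ does not contain $0$. Separate it from $0$, use a partition of unity on the sphere, and extend by homogeneity. This gives a Lipschitz map $e_i:\R^d\to\R^d$, positively homogeneous of degree one, with
\[
\langle Ae_i(\zeta),\zeta\rangle\ge|\zeta|^2\qquad(A\in\cE_i,\ \zeta\in\R^d).
\]
For constants $K_i>0$, define the bi-Lipschitz change of variables
\[
y_n=w_n,\qquad y_i=w_i+K_{i+1}e_{i+1}(y_{i+1})\quad(i<n).
\]
Consider first the system $\dot w_1=-K_1y_1$, $\dot w_i=A_i(t)w_{i-1}$, with $A_i(t)\in\cE_i$. With the conventions $y_0=0$, $A_1=I_d$ and $e_1=\mathrm{id}$,
\[
\dot y_i=A_iy_{i-1}-K_iA_ie_i(y_i)+K_{i+1}\tfrac d{dt}e_{i+1}(y_{i+1}),
\]
the last term being absent for $i=n$. By descending induction, that term is bounded by $C_i|y|$, where $C_i$ depends on $K_{i+1},\dots,K_n$ but not on the other $K_j$. Young's inequality gives
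\[
\langle y_i,\dot y_i\rangle\le-(K_i-C_i')|y_i|^2+\tfrac1{2n}|y|^2,
\]
with the same dependence for $C_i'$. Choose $K_i=C_i'+1$ for $i=n,\dots,1$. Then $\frac d{dt}|y|^2\le-|y|^2$. If a perturbation bounded by a small enough multiple of $|w|$ is added to $\dot w$, we still have $\frac d{dt}|y|^2\le-\frac12|y|^2$.

Now let $\tau=\eta(1-t)$, $w_i=\tau^{1-i}z_i$ and $\kappa=-\tau^{-1}K_1y_1$. Then $\tau\dot w_1=-K_1y_1$ and, for $i\ge2$,
\[
\tau\dot w_i=M_{i,i-1}w_{i-1}+\sum_{j\ge i}\tau^{j-i+1}M_{ij}w_j+(i-1)\eta w_i=M_{i,i-1}w_{i-1}+O(\eta|w|).
\]
For a small fixed $\eta\le1/4$, we get $\frac d{dt}|y|^2\le-|y|^2/(2\tau)$. Hence $|w_t|\le C(1-t)|z_0|$, which proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{KERNEL}}

We say that $[s,t]$ has \emph{unit length} if $c_0\le t-s\le2$ for a fixed small $c_0$. We prove the bounds with $g=\exp(-c|\theta_{t,s}(x)-y|)$. This suffices because $\|z\|\le1+|z|$.

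\emph{Step 1: coupling.} The noise is additive, so $x\mapsto X^{s,x}_t$ is a diffeomorphism with Jacobian $\exp\int_s^t\dv G$. Changing variables,
\begin{equation}\label{ADJ}
P^*_{s,t}f(y)=\E\Big[f(Y_s)\exp\Big(-\int_s^t\dv G(\tau,Y_\tau)\,d\tau\Big)\Big],
\end{equation}
where $Y$ solves the same equation backward from $Y_t=y$. After time reversal, $Y$ is a proxy with drift $-G$ and sets $-\cE_i$. Thus $P$ and $P^*$ are both Feynman--Kac operators of a proxy, with a potential $V$ such that $|V|+|\nabla V|\le C$. Let $\cP$ denote either of them. It is bounded on $L^1$ and on $L^\infty$.

Work on $[0,1]$. Let $X$ be the proxy starting from $x$. Let $X'$ start from $x'$, with $|x-x'|\le1$, and be driven by the same noise with the additional drift $B\kappa(t,X'-X)$. By the convexity of $\mathcal J$, the difference $X'-X$ solves an equation as in Lemma \ref{FEED}. So $X'_1=X_1$, and both $|X'-X|$ and the additional drift are bounded by $C|x-x'|$.

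Remove this drift by Girsanov's theorem. The product of the Girsanov density and the ratio of the two Feynman--Kac weights differs from $1$ by at most $C|x-x'|$ in $L^2(\P)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{COUPL}
|\cP f(x')-\cP f(x)|\le C|x-x'|\big(\cP f^2(x)\big)^{1/2}.
\end{equation}
By rescaling, this holds on every interval of unit length.

In particular $|\cP f(x')|^2\le C\cP f^2(x)$. Averaging over $x$ in the unit ball around $x'$ shows that $\cP$ maps $L^2$ to $L^\infty$. By duality and composition, $P_{s,t}$ maps $L^1$ to $L^\infty$, so it has a density $p\le C$.

Let $t'$ be the midpoint of $[s,t]$. By Gronwall's lemma, $X_{t'}-\theta_{t',s}(x)$ and $Y_{t'}-\theta_{t',t}(y)$ have bounded exponential moments. Write
\[
p(s,x;t,y)=\int p(s,x;t',z)\,p(t',z;t,y)\,dz .
\]
Every $z$ is at distance at least $\frac12|\theta_{t',s}(x)-\theta_{t',t}(y)|$ from one of these two points. The flow is bi-Lipschitz, so $p\le Cg$.

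\emph{Step 2: smoothing.} Let $f$ be smooth with bounded derivatives and $|f|\le1$. Rescaling \eqref{COUPL} gives, for $0<t-s\le2$,
\begin{equation}\label{HOLD}
[\cP_{s,t}f]_\gamma\le C(t-s)^{-\gamma/2},\qquad0<\gamma\le1 .
\end{equation}
Let $[s,t]$ have unit length and put $u(\tau)=\cP_{\tau,t}f$. By \eqref{COUPL}, $u$ and $\nabla u$ are bounded on $[s,t']$. Differentiating the backward equation gives
\begin{equation}\label{DUH}
\nabla u(s)=\cP_{s,t'}\nabla u(t')+\int_s^{t'}\cP_{s,\tau}\big[(DG)^*\nabla u+u\nabla V\big](\tau)\,d\tau ,
\end{equation}
and the bracket is bounded. With \eqref{HOLD}, this yields $[\nabla u(s)]_1\le C$.

Rescaling this last bound, we get $\|D_1\cP_{s,t}f\|_{C^{1/2}}\le C(t-s)^{-3/4}$ for all $0<t-s\le2$. This singularity is integrable, so \eqref{DUH} also gives $\|D_1\nabla u(s)\|_{C^{1/2}}\le C$. By approximation, for bounded measurable $f$ and intervals of unit length,
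\begin{equation}\label{SMOOTH}
\|\cP f\|_{C^{1/2}}+\|\nabla\cP f\|_{C^{1/2}}+\|D_1^2\cP f\|_{C^{1/2}}\le C\sup|f| .
\end{equation}

\emph{Step 3: the bounds \eqref{KEST}.} Cut $[s,t]$ into three equal parts. The middle one has a bounded kernel. Apply \eqref{SMOOTH} to $P$ on the first part and to $P^*$ on the last. This shows that $p$, $\nabla_xp$, $D_{x_1}^2p$ and $\nabla_yp$ are bounded and $1/2$-H\"older in each of $x$ and $y$.

Suppose that a function is bounded by $\eps\le C$ on a unit ball and has a H\"older continuous partial derivative there. Comparing with a difference quotient bounds this derivative at the center by $C\eps^\vartheta$, for some $\vartheta>0$. Starting from $p\le Cg$ and using this once or twice, we see that all four kernels are bounded by $Cg$, with a smaller $c$. Taking the geometric mean of this bound and the $1/2$-H\"older bound gives \eqref{KEST}.

\emph{Step 4: two drifts.} Let $\Delta=G-G'$. Duhamel's formula, with an integration by parts on the second half of the interval, gives
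\begin{align*}
(p-p')(s,x;t,y)={}&\int_s^{t'}P'_{s,\tau}\big[\langle\Delta(\tau,\cdot),\nabla p(\tau,\cdot\,;t,y)\rangle\big](x)\,d\tau\\
&-\int_{t'}^tP^*_{\tau,t}\big[\dv\big(\Delta(\tau,\cdot)\,p'(s,x;\tau,\cdot)\big)\big](y)\,d\tau .
\end{align*}
The kernels inside the brackets act over intervals of unit length, so Step 3 applies to them. The flows of $G$ and $G'$ stay at a bounded distance from each other. The exponential moments of Step 1 then give $|p-p'|\le C\eps g$.

The first integral is $1/2$-H\"older in $y$ by Step 3, and in $x$ by \eqref{HOLD}, with constant $C\eps$ in both cases. The same holds for the second integral with $x$ and $y$ exchanged. A geometric mean gives \eqref{KEST} for $\eps^{-1}(p-p')$.\qed

\begin{thebibliography}{LMMNSZ26}

\bibitem[ATW06]{ATW} M. Arnaudon, A. Thalmaier and F.-Y. Wang, Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below, \emph{Bull. Sci. Math.} 130 (2006).

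\bibitem[BB24]{BB} S. Biagi and M. Bramanti, Global Sobolev theory for Kolmogorov--Fokker--Planck operators with coefficients measurable in time and $VMO$ in space, arXiv:2405.09358.

\bibitem[BCLP13]{BCLP} M. Bramanti, G. Cupini, E. Lanconelli and E. Priola, Global $L^p$ estimates for degenerate Ornstein--Uhlenbeck operators with variable coefficients, \emph{Math. Nachr.} 286 (2013).

\bibitem[Cha18]{Cha} P.-E. Chaudru de Raynal, Weak regularization by stochastic drift: result and counter example, \emph{Discrete Contin. Dyn. Syst.} 38 (2018).

\bibitem[CM22]{CM} P.-E. Chaudru de Raynal and S. Menozzi, Regularization effects of a noise propagating through a chain of differential equations: an almost sharp result, \emph{Trans. Amer. Math. Soc.} 375 (2022); arXiv:1710.03620.

\bibitem[CMPZ22]{CMPZ} P.-E. Chaudru de Raynal, S. Menozzi, A. Pesce and X. Zhang, Heat kernel and gradient estimates for kinetic SDEs with low regularity coefficients, arXiv:2203.11515.

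\bibitem[DM10]{DM} F. Delarue and S. Menozzi, Density estimates for a random noise propagating through a chain of differential equations, \emph{J. Funct. Anal.} 259 (2010).

\bibitem[DR86]{DR} J. Duoandikoetxea and J. L. Rubio de Francia, Maximal and singular integral operators via Fourier transform estimates, \emph{Invent. Math.} 84 (1986).

\bibitem[DY22]{DY} H. Dong and T. Yastrzhembskiy, Global $L_p$ estimates for kinetic Kolmogorov--Fokker--Planck equations in nondivergence form, \emph{Arch. Ration. Mech. Anal.} 245 (2022).

\bibitem[FS84]{FS} E. B. Fabes and D. W. Stroock, The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations, \emph{Duke Math. J.} 51 (1984).

\bibitem[GW12]{GW} A. Guillin and F.-Y. Wang, Degenerate Fokker--Planck equations: Bismut formula, gradient estimate and Harnack inequality, \emph{J. Differential Equations} 253 (2012).

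\bibitem[HR26]{HR} E. Hess-Childs and K. Rowan, Sharp pathwise nonuniqueness for additive SDEs, arXiv:2604.23883.

\bibitem[HZ26]{HZ} Z. Hao and X. Zhang, Harnack estimates for nondivergence kinetic equations, arXiv:2609.15534.

\bibitem[KKK95]{KKK} M. Krsti\'c, I. Kanellakopoulos and P. Kokotovi\'c, \emph{Nonlinear and Adaptive Control Design}, Wiley, 1995.

\bibitem[LMMNSZ26]{LMM} A. Loher, C. Mooney, C. Mouhot, L. Niebel, L. Silvestre and Y. Zhu, An Aleksandrov estimate for kinetic equations with rough coefficients, arXiv:2610.13921.

\bibitem[Men11]{Men11} S. Menozzi, Parametrix techniques and martingale problems for some degenerate Kolmogorov equations, \emph{Electron. Commun. Probab.} 16 (2011).

\bibitem[Men18]{Men18} S. Menozzi, Martingale problems for some degenerate Kolmogorov equations, \emph{Stochastic Process. Appl.} 128 (2018).

\bibitem[Nad97]{Nad} N. Nadirashvili, Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators, \emph{Ann. Scuola Norm. Sup. Pisa} 24 (1997).

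\bibitem[Pri15]{Pri} E. Priola, On weak uniqueness for some degenerate SDEs by global $L^p$ estimates, \emph{Potential Anal.} 42 (2015).

\bibitem[Ste93]{Ste} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem[SV79]{SV} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem[Tol09]{Tol} X. Tolsa, Uniform rectifiability, Calder\'on--Zygmund operators with odd kernel, and quasiorthogonality, \emph{Proc. Lond. Math. Soc.} 98 (2009).

\bibitem[vN56]{vN} J. von Neumann, Probabilistic logics and the synthesis of reliable organisms from unreliable components, in \emph{Automata Studies}, Princeton University Press, 1956.

\bibitem[Zha18]{Zha} X. Zhang, Stochastic Hamiltonian flows with singular coefficients, \emph{Sci. China Math.} 61 (2018).

\end{thebibliography}

\end{document}
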